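# Whitney's extension theorem for horizontal maps of several variables into the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the $C^1$ Whitney extension theorem for horizontal maps from closed subsets of $\mathbb R^k$ into the Heisenberg group $\mathbb H^n$ in the optimal range $k\le n$, with no assumption on the rank of the derivative. This answers a question of Hajłasz, previously settled for $k=1$. We also prove a Whitney theorem for maps from an arbitrary Carnot group into $\mathbb H^n$ when $n$ is large, and we deduce Lusin approximation theorems. Finally, we show that the known $C^m$ and $C^{m,\omega}$ theorems for curves have no higher order analogue in several variables, because the finiteness principle fails.

## 1. Introduction

Write $\mathbb H^n=\mathbb C^n\times\mathbb R$, with
$$(z,t)(z',t')=\big(z+z',\,t+t'+\tfrac12\sigma(z,z')\big),\qquad \sigma(z,z')=\operatorname{Im}\sum_j\bar z_jz_j'.$$
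The contact form is $\alpha=dt-\frac12\sigma(z,dz)$ and the dilations are $\delta_r(z,t)=(rz,r^2t)$. The Carnot–Carathéodory distance $d$ satisfies $d(0,(z,t))\simeq|z|+|t|^{1/2}$, and Lipschitz constants refer to $d$. We write a map into $\mathbb H^n$ as $F=(z_F,t_F)$. A $C^1$ map $F:\mathbb R^k\to\mathbb H^n$ is *horizontal* if $F^*\alpha=0$. Its differential is then determined by $F$ and $DF:=dz_F$.

In 2013 Hajłasz asked for necessary and sufficient conditions under which a map from a compact subset of $\mathbb R^k$ into $\mathbb H^n$, with $k\le n$, has a $C^1$ horizontal extension. The question is recorded in [Z, §1].

**Previous results.** Zimmerman [Z] solved the case $k=1$. The theory for curves was then extended to the class $C^m$ by Pinamonti, Speight and Zimmerman [PSZ1], and to $C^{m,\omega}$ by Speight and Zimmerman [SZ1]. A $C^\infty$ theorem and a finiteness principle are in [PSZ2]. Juillet and Sigalotti [JS] formulated the $C^1$ problem for arbitrary pairs of Carnot groups and solved it for the domain $\mathbb R$. See [Sh] for $C^m$ curves in free groups of step two, and [Sp, SZ2] for Lusin approximation of curves.

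Real-valued functions on Carnot groups are treated in [FSS, VP, DIZ]. To our knowledge, every previous Whitney theorem with a non-abelian Carnot target has a one-dimensional domain. In higher dimensions the known result concerns *Lipschitz* extension, which holds for $(\mathbb R^k,\mathbb H^n)$ if $k\le n$ (Gromov [G], Wenger and Young [WY]) and fails if $k>n$ (Balogh and Fässler [BF]).

**New results.** Our main theorem answers Hajłasz's question. As in [W1] and [Z], the derivative is part of the data.

**Theorem 1.** *Let $1\le k\le n$ and let $K\subset\mathbb R^k$ be closed. Let $f=(z,t):K\to\mathbb H^n$ and $L:K\to\operatorname{Hom}_{\mathbb R}(\mathbb R^k,\mathbb C^n)$ be continuous. There is a $C^1$ horizontal map $F:\mathbb R^k\to\mathbb H^n$ with $F=f$ and $DF=L$ on $K$ if and only if*

1. *$\sigma(L_av,L_aw)=0$ for all $a\in K$ and $v,w\in\mathbb R^k$;*
2. *$z(b)-z(a)-L_a(b-a)=o(|b-a|)$;*
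3. *$t(b)-t(a)-\frac12\sigma(z(a),z(b))=o(|b-a|^2)$.*

*Conditions 2 and 3 are required uniformly as $|b-a|\to0$ in compact subsets of $K$. One can arrange that $\operatorname{Lip}F\le C_n(\operatorname{Lip}f+\sup|L|)$. For every $k>n$ these conditions are not sufficient.*

Next let $\mathbb G$ be a Carnot group of topological dimension $D$, whose first layer has an orthonormal basis $X_1,\dots,X_k$. We call $k$ the rank of $\mathbb G$. A map $F:\mathbb G\to\mathbb H^n$ is *$C^1$ horizontal* if $F$ and all $X_jF$ are continuous and $\alpha(X_jF)=0$ for all $j$. This is equivalent to continuous Pansu differentiability [M]. We put $DF=(X_1z_F,\dots,X_kz_F)$.

A linear map $L:\mathbb R^k\to\mathbb C^n$ is *admissible* if it is the first-layer part of a homomorphism $\hat L:\mathbb G\to\mathbb H^n$ that commutes with dilations. A *field* on a closed set $K\subset \mathbb G$ is a pair $(f,L)$, where $f:K\to\mathbb H^n$ and $L_a$ is admissible for each $a\in K$. Set
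$$P_a(x)=f(a)\,\hat L_a(a^{-1}x),\qquad \|(f,L)\|=\operatorname{Lip}f+\sup_K|L|.$$
We call $(f,L)$ a *Whitney field* if $f$ and $L$ are continuous and, for each $c\in K$,
$$d(f(b),P_a(b))=o(d(a,b))\qquad\text{as }a,b\to c\text{ in }K.\tag{W}$$
An *extension* of the field is a $C^1$ horizontal map with $F=f$ and $DF=L$ on $K$.

**Theorem 2.** *Let $\mathbb G$ have rank $k$ and dimension $D$. There is a constant $C=C(\mathbb G,n)$ such that the following hold.*

*(a) If $n\ge k$, every Lipschitz map $f$ from a subset of $\mathbb G$ to $\mathbb H^n$ extends to $\mathbb G$ with Lipschitz constant at most $C\operatorname{Lip}f$.*

*(b) If $2n\ge4k+D-1$, a field on a closed subset of $\mathbb G$ has an extension $F$ to $\mathbb G$ if and only if it is a Whitney field. One can arrange that $\operatorname{Lip}F\le C\|(f,L)\|$.*

Part (b) applies to maps $\mathbb H^p\to\mathbb H^n$ with $n\ge5p$. We do not claim that its range is optimal. Part (a) was known for $n\ge D$, by [WY] and [LR]. Since Lipschitz extension fails for $(\mathbb H^1,\mathbb H^1)$ [BLP], part (a) shows that it holds for $(\mathbb H^1,\mathbb H^n)$ exactly when $n\ge2$.

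**Corollary 3 (Lusin approximation).** *Suppose that $\mathbb G=\mathbb R^k$ with $k\le n$, or that $2n\ge4k+D-1$. Let $A\subset\mathbb G$ be measurable, let $f:A\to\mathbb H^n$ be Lipschitz, and let $\varepsilon>0$. There is a $C^1$ horizontal map $F:\mathbb G\to\mathbb H^n$ with $\operatorname{Lip}F\le C\operatorname{Lip}f$ and $|\{x\in A:F(x)\ne f(x)\}|<\varepsilon$.*

The criteria of [PSZ1, SZ1] for curves involve two points at a time, as does Theorem 1. In several variables and higher regularity, no bounded number of points suffices. Let $F_0(x)=(x_1e_1,0)$.

**Theorem 4.** *Let $k,n\ge2$, $m\ge1$ and $0<\mu\le1$. There are a compact set $K\subset\mathbb R^k$ and $m$-jets $(J_a)_{a\in K}$ with the following properties.*

*(a) For each $N$ there is $C_N$ such that the jets at any $N$ points of $K$ are realized by a $C^\infty$ horizontal map $F:\mathbb R^k\to\mathbb H^n$ with $\|F-F_0\|_{C^{m,\mu}(\mathbb R^k,\mathbb R^{2n+1})}\le C_N$.*

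*(b) No horizontal map of class $C^{m,\mu}_{\rm loc}$ realizes all the jets. If $m\ge2$ and $\mu\le1/3$, no horizontal map of class $C^m$ does.*

**Method.** For curves, one extends $z$ and adjusts one area in each complementary interval. For $k\ge2$ one must solve the nonlinear system $z_F^*\sigma=0$, whose linearization degenerates where $DF$ loses rank.

In §3 we correct the classical Whitney extension by adding small, rapidly oscillating figure-eight curves. The horizontality equations then become pointwise algebraic equations. This step is in the spirit of Nash's corrugations and Gromov's work on horizontal immersions [G]. It proves Theorem 2, and it proves Theorem 1 for data in a constant rank normal form.

Varying rank requires a second idea. In §4 we reparametrize a partial extension so that its rank drops on a closed separating set, in general a fractal one. This uses the phenomenon behind Whitney's function that is non-constant on a connected set of critical points [W2]. It allows an induction on the rank, carried out in §5.

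## 2. Preliminaries

In §§2–5, constants $C$ depend only on $\mathbb G$ and $n$. We use exponential coordinates on $\mathbb G$, so the first-layer coordinates satisfy $X_jx_i=\delta_{ij}$. The homomorphism $\hat L$ is linear in these coordinates, depends continuously on $L$, is horizontal, and is $|L|$-Lipschitz. The admissible maps form a closed cone.

Replacing $(f,L)$ by $(\delta_sf,sL)$ multiplies its norm by $s$. A Whitney field on a compact set has finite norm, by (W) and compactness.

Left translations and dilations of $\mathbb H^n$ are affine maps of $\mathbb C^n\times\mathbb R$. For the pointwise product of two maps, a direct computation gives
$$\alpha(X_j(FG))=\alpha(X_jF)+\alpha(X_jG)+\sigma(X_jz_F,z_G).\tag{2.1}$$

We also have
$$P_a(x)^{-1}P_b(x)=\hat L_a(b^{-1}x)^{-1}\,\big[P_a(b)^{-1}f(b)\big]\,\hat L_b(b^{-1}x).$$
Suppose $d(a,x),d(b,x)\le r$. Applying $\delta_{1/r}$ to this identity shows that
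$$\begin{aligned}d(P_a(x),P_b(x))&\le C\|(f,L)\|\,r&&\text{for any field},\\ d(P_a(x),P_b(x))&=o(r)\ \text{ as }a,b\to c&&\text{for a Whitney field}.\end{aligned}\tag{2.2}$$

**Necessity of (W).** Consider two horizontal curves on $[0,r]$ with the same initial point. Suppose the velocities of their $\mathbb C^n$-components are bounded by $M$ and differ by at most $\varepsilon$. Translating the initial point to $0$ and integrating $\dot t=\frac12\sigma(z,\dot z)$ shows that their endpoints are at distance at most
$$C(\varepsilon+\sqrt{M\varepsilon})\,r.\tag{2.3}$$
A $C^1$ horizontal map $F$ is locally Lipschitz. By Pansu's differentiability theorem [P], $DF$ is admissible almost everywhere, and hence everywhere. Applying (2.3) to the images under $F$ and $P_a$ of a geodesic from $a$ to $b$ proves (W) for $(F,DF)$.

**From compact to closed sets.** If all Whitney fields on compact sets extend to $\mathbb G$, then so do all Whitney fields on closed sets $K$. Indeed, let $\bar B_j$ be the closed ball of radius $j$ about $0$, and suppose $F_j$ extends the field on $K\cap\bar B_{j+1}$. Take $(F_j,DF_j)$ on $\bar B_j$ together with $(f,L)$ on $K\cap\bar B_{j+2}$. This is a Whitney field, because (W) is local. Let $F_{j+1}$ extend it. The maps $F_j$ stabilize on each ball, and their limit is the required extension.

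**The case $\mathbb G=\mathbb R^k$.** Here admissibility is condition 1 of Theorem 1, and $\hat L(x)=(Lx,0)$. For continuous $L$, condition (W) is equivalent to
$$\delta_{1/|b-a|}\big(f(a)^{-1}f(b)\big)-\Big(L_c\frac{b-a}{|b-a|},\,0\Big)\longrightarrow0\qquad\text{as }a,b\to c,\ a\neq b.\tag{2.4}$$
The two components of (2.4) give conditions 2 and 3. It also follows from (2.4) that Whitney fields are preserved by $C^1$ changes of variables in $\mathbb R^k$.

**Lemma 2.1 (gluing).** *Let $(f,L)$ be a Whitney field on a closed set $K\subset\mathbb R^k$. Let $U$ be open, possibly empty, and let $F:U\to\mathbb H^n$ extend the field on $U\cap\partial K$. The map equal to $f$ on $K$ and to $F$ on $U\setminus K$ is $C^1$ horizontal on $U\cup\operatorname{int}K$, and it extends the field there.*

*Proof.* By conditions 2 and 3, $f$ has the Euclidean derivative $(L_a,\frac12\sigma(z(a),L_a\,\cdot))$ relative to $K$ at each $a\in K$. This derivative is horizontal and continuous in $a$. It equals $dF(a)$ for $a\in U\cap\partial K$. ∎

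## 3. Correction by oscillation

Throughout §§3.1–3.2, $(f,L)$ is a field on a nonempty closed set $K\subset\mathbb G$, with $\|(f,L)\|\le1$. Put $\Omega=\mathbb G\setminus K$.

### 3.1. An approximate extension

Take a standard Whitney cover of $\Omega$ by balls $B_\nu=B(y_\nu,r_\nu)$, where $r_\nu=d(y_\nu,K)/10$ and each $2B_\nu$ meets at most $C$ other doubled balls. Translating and dilating a fixed bump function gives smooth functions $0\le\psi_\nu\le1$, equal to $1$ on $B_\nu$ and supported in $2B_\nu$. They satisfy $|X^I\psi_\nu|\le C_Ir_\nu^{-|I|}$, where $X^I$ is any product of $|I|$ of the vector fields $X_j$.

Let $a_\nu\in K$ be a point nearest to $y_\nu$, and define
$$\varphi_\nu=\frac{\psi_\nu}{\sum_{\nu'}\psi_{\nu'}},\qquad\rho=\sum_\nu\varphi_\nu r_\nu,\qquad g=\sum_\nu\varphi_\nu P_{a_\nu}.$$
The last sum is taken in $\mathbb C^n\times\mathbb R$. We have $\rho\simeq d(\cdot,K)$ and $|X^I\rho|\le C_I\rho^{1-|I|}$. We use the pointwise norm
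$$[\phi]_\rho=\sum_{|I|\le2}\rho^{|I|}|X^I\phi|,$$
which satisfies $[\phi\phi']_\rho\le C[\phi]_\rho[\phi']_\rho$.

**Lemma 3.1.** *There is a smooth function $\eta:\Omega\to(0,C]$ with $|X^I\eta|\le C_I\eta\rho^{-|I|}$ such that, on each $2B_\nu$,*
$$d(g,P_{a_\nu})\le\eta\rho,\qquad[Dg-L_{a_\nu}]_\rho\le\eta,\qquad[\alpha(X_jg)]_\rho\le\eta^2\rho\quad(j\le k).\tag{3.1}$$
*If $(f,L)$ is a Whitney field, then $\eta(x)\to0$ whenever $x\to c\in K$.*

*Proof.* Fix $x\in2B_\nu$, and put $a=a_\nu$ and $r=\rho(x)$. Rescale maps $H$ by
$$H^x(\xi)=\delta_{1/r}\big(P_a(x)^{-1}H(x\,\delta_r\xi)\big).$$
Then $P_b^x=p_b\,\hat L_b$, where $p_b=\delta_{1/r}(P_a(x)^{-1}P_b(x))$. Rescaling commutes with convex combinations, so
$$g^x(\xi)-\hat L_a(\xi)=\sum_{\nu'}\varphi_{\nu'}(x\,\delta_r\xi)\,\big(p_{a_{\nu'}}\hat L_{a_{\nu'}}(\xi)-\hat L_a(\xi)\big).$$
By (2.2), the derivatives $X^I$ of this difference at $\xi=0$ are bounded for $|I|\le3$. For a Whitney field they tend to $0$ as $x\to c\in K$. Moreover $\alpha(X_j\hat L_a)=0$, and
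$$Dg^x(\xi)=Dg(x\,\delta_r\xi),\qquad \alpha(X_jg^x)(\xi)=r^{-1}\alpha(X_jg)(x\,\delta_r\xi).$$
Hence (3.1) holds with some bounded function $\epsilon$ in place of $\eta$, and $\epsilon$ tends to $0$ at $K$ in the Whitney case. Adding $\min(\rho,1)$, we may assume that $\epsilon>0$.

Put
$$\bar\eta(x)=\sup_{y\in\Omega}\epsilon(y)\,\frac{\rho(x)}{\rho(x)+d(x,y)}.$$
Then $\epsilon\le\bar\eta\le C$, and $\bar\eta\simeq\bar\eta(y_\nu)$ on $2B_\nu$. If $\epsilon$ tends to $0$ at $c\in K$, so does $\bar\eta$, as one sees by treating separately the points $y$ near $c$ and far from $c$. Take $\eta=C\sum_\nu\varphi_\nu\bar\eta(y_\nu)$. ∎

### 3.2. The correction

We need closed horizontal curves in $\mathbb H^1$ whose size can be varied continuously through all scales. Simple rescaling does not work, because the $\lambda$-derivative of $\lambda\gamma(s/\lambda)$ is unbounded in $s$.

**Lemma 3.2.** *There are smooth maps $\gamma:\mathbb R\times(0,\infty)\to\mathbb C$ and $h:\mathbb R\times(0,\infty)\to\mathbb R$ such that, at every $(s,\lambda)$ and for all $j\ge0$,*
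$$\partial_sh=\tfrac12\sigma(\gamma,\partial_s\gamma),\qquad|\partial_s\gamma|\ge C^{-1},\qquad|\nabla^j\gamma|\le C_j\lambda^{1-j},\qquad|\nabla^jh|\le C_j\lambda^{2-j}.$$
*Here $\nabla$ is the gradient in both variables.*

*Proof.* Choose a smooth $\chi\ge0$ supported in $(1/2,2)$ with $\sum_{j\in\mathbb Z}\chi(2^{-j}\lambda)=1$. Set
$$\theta(s,\lambda)=2\pi\sum_{j\in\mathbb Z}\chi(2^{-j}\lambda)\cos(2^{-j}s).$$
This function is even and periodic in $s$, with a common period for $\lambda$ in any compact interval. It satisfies $\theta(2s,2\lambda)=\theta(s,\lambda)$. If $2^j\le\lambda\le2^{j+1}$, then $\theta(0,\lambda)=2\pi$ and $\theta(2^j\pi,\lambda)\le0$. So $e^{\mathrm i\theta(\cdot,\lambda)}$ covers the unit circle.

It follows that the mean over $s$ of $\exp\langle\xi,e^{\mathrm i\theta}\rangle$ is a coercive function of $\xi\in\mathbb R^2$ with positive definite Hessian. Its unique minimizer $\xi(\lambda)$ is smooth in $\lambda$, and $\xi(2\lambda)=\xi(\lambda)$. Define $\gamma$ and $h$ to vanish at $s=0$ and to satisfy
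$$\partial_s\gamma=\exp\langle\xi(\lambda),e^{\mathrm i\theta}\rangle\,e^{\mathrm i\theta},\qquad\partial_sh=\tfrac12\sigma(\gamma,\partial_s\gamma).$$
By minimality, $\partial_s\gamma$ has mean zero. Thus $\gamma$ is periodic and odd in $s$. Then $\partial_sh$ is periodic and odd, so $h$ is periodic. The bounds follow by compactness for $1\le\lambda\le2$. They follow for all $\lambda$ from $\gamma(2s,2\lambda)=2\gamma(s,\lambda)$ and $h(2s,2\lambda)=4h(s,\lambda)$. ∎

**Lemma 3.3.** *Let $1\le l\le k$. Suppose $E:\Omega\to\mathbb C^{n\times l}$ is smooth and satisfies*
$$E^*E=I,\qquad|X^IE|\le C\rho^{-|I|}\ \ (|I|\le3),\qquad[E^*X_jz_g]_\rho\le C\eta\ \ (j\le l).$$
*Then there is a smooth map $G:\Omega\to\mathbb H^n$ with $z_G(x)\in E(x)\mathbb C^l$ such that*
$$\alpha(X_j(gG))=0\ \ (j\le l),\qquad[z_G]_\rho\le C\eta\rho,\qquad[t_G]_\rho\le C\eta^2\rho^2.$$

*Proof.* Let $\kappa\in(0,1)$ be a small constant, and put $\lambda=\kappa\rho$ and $A=\eta/\kappa$. Write $\phi=\mathcal O(\phi')$ if $[\phi]_\lambda\le C\phi'$ with $C$ independent of $\kappa$. For $j\le l$, the hypotheses and Lemma 3.1 give
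$$\begin{gathered}X_j\lambda=\mathcal O(\kappa),\qquad X_jA=\mathcal O(\kappa A/\lambda),\qquad X_jE=\mathcal O(\kappa/\lambda),\\ E^*X_jz_g=\mathcal O(\kappa A),\qquad\alpha(X_jg)=\mathcal O(\kappa A^2\lambda).\end{gathered}\tag{3.2}$$

For $i\le l$, let $\gamma_i,\dot\gamma_i,h_i$ be the values of $\gamma,\partial_s\gamma,h$ at $(x_i,\lambda(x))$. Put $\mathbf n_i=\mathrm i\dot\gamma_i/|\dot\gamma_i|^2$, so that $\sigma(\dot\gamma_i,\mathbf n_i)=1$. By Lemma 3.2,
$$\gamma_i=\mathcal O(\lambda),\qquad h_i=\mathcal O(\lambda^2),\qquad\mathbf n_i=\mathcal O(1),\qquad X_j\mathbf n_i=\mathcal O(1/\lambda).$$
Define $\Gamma=(A\gamma_1,\dots,A\gamma_l,\,A^2\sum_ih_i):\Omega\to\mathbb H^l$. Since $\partial_sh=\frac12\sigma(\gamma,\partial_s\gamma)$, the only terms that remain in $\alpha(X_j\Gamma)$ contain $X_jA$ or $X_j\lambda$. Hence
$$\alpha(X_j\Gamma)=\mathcal O(\kappa A^2\lambda),\qquad X_j(A\gamma_i)=\delta_{ij}A\dot\gamma_i+\mathcal O(\kappa A).\tag{3.3}$$

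For an unknown $v:\Omega\to\mathbb R^l$, set
$$w_i=A\lambda v_i\mathbf n_i,\qquad(u,\tau)=\Gamma\cdot(w,0),\qquad G=(Eu,\tau).$$
Using (2.1) twice, together with $E^*E=I$, we obtain
$$\begin{aligned}\alpha(X_j(gG))={}&\alpha(X_jg)+\sigma(E^*X_jz_g,u)-\tfrac12\sigma\big(u,E^*(X_jE)u\big)+\alpha(X_j\Gamma)\\&+\sum_i\sigma(X_j(A\gamma_i),w_i)-\tfrac12\sum_i\sigma(w_i,X_jw_i).\end{aligned}$$
No derivative of $v$ occurs here, because
$$\sigma(w_i,X_jw_i)=A^2\lambda^2v_i^2\,\sigma(\mathbf n_i,X_j\mathbf n_i).$$

By (3.2) and (3.3), the first line of the right side is a polynomial of degree at most two in $v$, with coefficients $\mathcal O(\kappa A^2\lambda)$. The first sum is $A^2\lambda v_j$ plus a linear form in $v$ with such coefficients. After division by $A^2\lambda$, the $l$ equations therefore become
$$v+b+Mv+Q(v,v)=0,\qquad b,M=\mathcal O(\kappa),\quad Q=\mathcal O(1).\tag{3.4}$$

Fix $\kappa$ small. At each point of $\Omega$, the map $v\mapsto-b-Mv-Q(v,v)$ is a $\frac12$-contraction of the ball $|v|\le\sqrt\kappa$ into its interior. Its fixed point $v(x)$ is smooth, by the implicit function theorem. The linearization of (3.4) in $v$ has an inverse of norm at most $2$. Differentiating (3.4) twice thus gives $v=\mathcal O(1)$.

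Consequently $u=\mathcal O(A\lambda)$ and $\tau=\mathcal O(A^2\lambda^2)$. Since $A\lambda=\eta\rho$ and $\kappa$ is now fixed, the stated bounds follow. ∎

**Lemma 3.4.** *Suppose $G:\Omega\to\mathbb H^n$ is smooth, $gG$ is horizontal, and*
$$|z_G|+\rho|DG|\le C\eta\rho,\qquad|t_G|\le C\eta^2\rho^2.$$
*Let $F=gG$ on $\Omega$ and $F=f$ on $K$. Then $\operatorname{Lip}F\le C$. If $(f,L)$ is a Whitney field, then $F$ is an extension of it.*

*Proof.* For $x\in B_\nu$, the hypotheses and (3.1) give
$$d(F(x),P_{a_\nu}(x))\le C\eta\rho,\qquad|DF(x)-L_{a_\nu}|\le C\eta.\tag{3.5}$$
For any $c\in K$, both $\rho(x)$ and $d(x,a_\nu)$ are at most $Cd(x,c)$. By (2.2) and (3.5), $d(F(x),f(c))\le Cd(x,c)$ for all $x\in\mathbb G$.

Join two given points by a geodesic. If it meets $K$, use the last inequality twice. If it does not, integrate $|DF|\le C$ along it. This proves that $\operatorname{Lip}F\le C$.

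For a Whitney field, (W), (2.2) and (3.5) give $d(F(x),P_c(x))=o(d(x,c))$ as $x\to c\in K$. The Euclidean distance is locally bounded by a multiple of $d$, so $X_jF(c)=X_jP_c(c)$. Thus $DF(c)=L_c$ and $\alpha(X_jF)(c)=0$. By (3.5), $DF$ is continuous at $c$. Hence $X_jt_F=\frac12\sigma(z_F,X_jz_F)$ is continuous as well. ∎

### 3.3. Data of constant rank in normal form

**Proposition 3.5.** *Let $0\le l\le k\le n$, and let $(f,L)$ be a Whitney field of finite norm on a closed set $K\subset\mathbb R^k$. Suppose that, for all $a\in K$ and $x\in\mathbb R^k$,*
$$L_ae_j=0\quad(j\le l),\qquad\operatorname{Re}\,(z_{P_a}(x))_j=x_j\quad(l<j\le k).\tag{3.6}$$
*Then the field has an extension $F$ to $\mathbb R^k$ with $\operatorname{Lip}F\le C\|(f,L)\|$.*

*Proof.* We may assume that $K$ is nonempty and that the norm is $1$. Let $E$ be the inclusion of the first $l$ complex coordinates. By (3.1) and (3.6), Lemma 3.3 applies and gives a map $G$. If $l=0$, take $G=0$.

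Put $\beta_j=\alpha(\partial_j(gG))$. Then $\beta_j=0$ for $j\le l$. For the remaining indices, (2.1), (3.1) and the bounds on $G$ give
$$|\beta_j|+\rho|\nabla\beta_j|\le C\eta\rho.$$
Also $\operatorname{Re}\,(z_{gG})_j=x_j$ for $l<j\le k$.

Let $w=-\mathrm i\sum_{l<j\le k}\beta_je_j$. Then $\sigma(\partial_jz_{gG},w)=-\beta_j$ for every $j\le k$. Since $w$ is purely imaginary, $\sigma(w,\partial_jw)=0$. By (2.1), the map $g\,G\,(w,0)$ is horizontal. The vectors $z_G$ and $w$ lie in different complex coordinates, so $G\,(w,0)=(z_G+w,t_G)$. Lemma 3.4 applies to this map. ∎

### 3.4. Proof of Theorem 2

**(a)** Extend $f$ to the closure of its domain, normalize its Lipschitz constant, and take $L=0$. Apply Lemma 3.3 with $l=k$ and the inclusion $E:\mathbb C^k\to\mathbb C^n$. Then apply Lemma 3.4.

**(b)** By §2, it suffices to extend Whitney fields of norm $1$ with Lipschitz constant at most $C$. By Lemmas 3.3 and 3.4, we only need to construct $E$ with $l=k$. We use a quantitative general position argument of the kind used by Donaldson [Do].

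For each $\nu$, choose a complex subspace $N_\nu\subset\mathbb C^n$ of dimension $n-k$ that is Hermitian-orthogonal to $L_{a_\nu}e_1,\dots,L_{a_\nu}e_k$. Let $\Pi_\nu$ be the orthogonal projection onto it. We claim that there are complex linear maps $E_\nu:\mathbb C^k\to N_\nu$ with $|E_\nu|\le1$ such that the smallest singular value of $\tilde E=\sum_\nu\psi_\nu E_\nu$ satisfies $s_{\min}(\tilde E)\ge C^{-1}$ on $\Omega$.

Given the claim, $E=\tilde E(\tilde E^*\tilde E)^{-1/2}$ satisfies the hypotheses of Lemma 3.3. This follows from (3.1) and the identity
$$\tilde E^*X_jz_g=\sum_\nu\psi_\nu E_\nu^*(X_jz_g-L_{a_\nu}e_j).$$

To prove the claim, color the balls with boundedly many colors so that doubled balls of the same color are disjoint. Let $\tilde E_q$ be the part of the sum with colors at most $q$. Suppose that $s_{\min}(\tilde E_q)\ge c_q>0$ on every $B_\nu$ of color at most $q$. We start with $\tilde E_0=0$ and $c_0=1$.

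Let $B_\nu$ have color $q+1$. Every derivative $X^I$ of $\xi\mapsto\tilde E_q(y_\nu\,\delta_{r_\nu}\xi)$ is bounded by $C_I$ on $B(0,2)$. Since the $X_j$ generate the Lie algebra, the Euclidean gradient of this map is bounded there. So for $0<c<1$, the bounded set $\Pi_\nu\tilde E_q(B_\nu)$ is covered by $Cc^{-D}$ balls of radius $c$.

If an $(n-k)\times k$ complex matrix has $s_{\min}\le2c$, then one of its columns lies within $2\sqrt k\,c$ of the complex span of the others. By Fubini's theorem, such matrices occupy measure at most $Cc^{2(n-2k+1)}$ in a fixed bounded set. Therefore the set
$$\big\{E'\in\operatorname{Hom}_{\mathbb C}(\mathbb C^k,N_\nu):\ |E'|\le1,\ \ s_{\min}(\Pi_\nu\tilde E_q(x)+E')<c\text{ for some }x\in B_\nu\big\}$$
has measure at most $Cc^{2(n-2k+1)-D}\le Cc$.

For a sufficiently small $c=c_{q+1}\le c_q/2$, independent of $\nu$, we can choose $E_\nu$ outside this set with $|E_\nu|\le c_q/2$. Then $s_{\min}(\tilde E_{q+1})\ge c_{q+1}$ on $B_\nu$. On the balls of earlier colors, $s_{\min}$ decreases by at most $c_q/2$. This completes the induction and proves the claim. ∎

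## 4. Lowering the rank on a wall

From now on the domain is $\mathbb R^k$. The next lemma is a topological counterpart of Alberti's Lusin theorem for gradients [A]. It prescribes a derivative on a separating set rather than on a set of large measure.

**Lemma 4.1.** *Let $U\subset\mathbb R^k$ be open, let $A,B\subset U$ be disjoint and relatively closed, and let $\omega:U\to(0,\infty)$ be continuous. Let $N_x$ be a norm on $\mathbb R^k$ depending continuously on $x\in U$, and put $\|M\|_x=\max_iN_x(Me_i)$ for matrices $M$.*

*Suppose $M:U\to\mathbb R^{k\times k}$ is continuous and $\|M(x)\|_x\le1$. Then there are $u\in C^1(U,\mathbb R^k)$ and a relatively closed set $Y\subset U\setminus B$ with $A\subset\operatorname{int}Y$ such that*
$$|u|\le\omega\ \text{ and }\ \|du\|_x\le C\ \text{ on }U,\qquad u=0\ \text{ and }\ du=0\ \text{ on }A,\qquad du=M\ \text{ on }U\cap\partial Y.$$
*The constant $C$ depends only on $k$.*

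*Proof.* In this proof, "closed" means closed in $U$.

*Step 1: a periodic model.* Let $\mathbf 1=(1,\dots,1)$, and define on $\mathbb R^k$
$$b(\xi)=\prod_j\sin^2(\pi\xi_j),\qquad\vartheta(\xi)=1-\frac{b(\xi)}{\int_0^1b(\xi+s\mathbf 1)\,ds},\qquad\Theta(\xi)=\int_0^1s\,\vartheta(\xi+s\mathbf 1)\,ds.$$
The denominator is positive and invariant under translation along $\mathbf 1$. Hence these functions are smooth and $\mathbb Z^k$-periodic, and $\int_0^1\vartheta(\xi+s\mathbf 1)\,ds=0$. Integration by parts gives $\partial_{\mathbf 1}\Theta=\vartheta$. Moreover, $\vartheta=1$ on the boundary of every cube of the integer grid.

*Step 2: one correction.* Let $A,B$ be any disjoint closed sets. Let $v:U\to\mathbb R^k$ be continuous with compact support, and fix $i\le k$ and $\varepsilon>0$. We construct a smooth map $w$ supported in $\operatorname{supp}v$, a scalar function $\tilde\vartheta$ with $|\tilde\vartheta|\le C$, and disjoint closed sets $A'\supset A$ and $B'\supset B$ such that
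$$|w|+|dw-\tilde\vartheta\,v\,dx_i|\le\varepsilon\ \text{ on }U,\qquad|dw-v\,dx_i|\le2\varepsilon\ \text{ off }A'\cup B'.\tag{4.1}$$
The sets $A',B'$ will agree with $A,B$ outside $\operatorname{supp}v$.

For $\mu>0$, let $T$ be the invertible linear map with $Te_i=\mathbf 1$ and $Te_j=\mu e_j$ for $j\ne i$. Let $\tilde v$ be a smooth uniform approximation of $v$, supported in $\operatorname{supp}v$. Put
$$w(x)=\ell\,\Theta(Tx/\ell)\,\tilde v(x),\qquad\tilde\vartheta(x)=\vartheta(Tx/\ell).$$
Then $dw=\tilde\vartheta\,\tilde v\,dx_i+O(\mu)+O(\ell)$, with constants depending on $\tilde v$. Choosing first $\tilde v$ and then $\mu$, we obtain the first inequality of (4.1) for all small $\ell$.

The compact set $Z=\{|\tilde\vartheta-1|\,|v|\ge\varepsilon\}$ misses the boundaries of the cells $\ell T^{-1}(p+[0,1]^k)$, $p\in\mathbb Z^k$. So $Z$ is a finite disjoint union of compact pieces, each contained in one cell. For small $\ell$, no piece meets both $A$ and $B$, since $A\cap\operatorname{supp}v$ and $B\cap\operatorname{supp}v$ are disjoint compact sets. Add to $A$ the pieces that meet $A$, and add all other pieces to $B$. The resulting sets $A',B'$ cover $Z$, which gives the second inequality of (4.1).

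*Step 3: iteration.* Starting from $u_0=0$, $A_0=A$ and $B_0=B$, we construct smooth maps $u_j$ and disjoint closed sets $A_j,B_j$ with
$$\|M-du_j\|_x\le2^{-j}\quad\text{off }A_j\cup B_j.\tag{4.2}$$
Given these, choose disjoint closed neighborhoods $A_j^+$ and $B_j^+$ of $A_j$ and $B_j$. Choose a continuous $\chi:U\to[0,1]$ that vanishes near $A_j\cup B_j$ and equals $1$ off $A_j^+\cup B_j^+$. Then $R=\chi\,(M-du_j)$ satisfies $\|R\|_x\le2^{-j}$ on $U$.

Take a locally finite partition of unity $(\chi_\nu)$ on $U$ with compact supports, and write
$$R=\sum_{\nu,i}(\chi_\nu Re_i)\,dx_i.$$
Apply Step 2 to these terms one after another, starting from the pair $A_j^+,B_j^+$ and enlarging the pair each time. Let $A_{j+1},B_{j+1}$ be the increasing unions, and put $u_{j+1}=u_j+\sum_{\nu,i} w_{\nu,i}$. By local finiteness, these sets are closed and disjoint, and $u_{j+1}$ is smooth.

On each compact support, $\omega$ is bounded below and $N_x$ is comparable to the Euclidean norm. We can therefore choose the successive errors $\varepsilon$ so small that (4.1) yields (4.2) for $j+1$, together with
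$$|u_{j+1}-u_j|\le2^{-j-1}\omega,\qquad\|du_{j+1}-du_j\|_x\le C2^{-j}\qquad\text{on }U.$$

Thus $u_j$ converges in $C^1_{\rm loc}$ to a map $u$ with the required bounds. Each $u_j$ vanishes near $A$, so $u=0$ and $du=0$ on $A$. The sets $A_\infty=\bigcup_jA_j$ and $B_\infty=\bigcup_jB_j$ are open and disjoint. Put $Y=U\setminus B_\infty$. Then $U\cap\partial Y$ misses $A_\infty\cup B_\infty$, so $du=M$ there by (4.2). ∎

Let $s_1(\Lambda)\ge\dots\ge s_k(\Lambda)$ be the singular values of a real linear map $\Lambda:\mathbb R^k\to\mathbb C^n$, and put $s_{k+1}=0$. These are $1$-Lipschitz functions of $\Lambda$ in the operator norm. All ranks below are real ranks.

**Proposition 4.2 (thickening).** *Let $(f,L)$ be a Whitney field on a closed set $K\subset\mathbb R^k$, and let $0\le r\le k$. Let $S\subset K$ be closed, possibly empty, with $\operatorname{rank}L\le r$ on $S$. Suppose that the field on $K\setminus S$ has an extension $F$ to an open set $U\supset K\setminus S$.*

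*Then $(f,L)$ is the restriction of a Whitney field $(f',L')$ on a closed set $K'\supset K$ such that*
$$K\setminus S\subset\operatorname{int}K',\qquad\operatorname{rank}L'\le r\ \text{ on }\partial K'.$$
*Moreover, $K'$ lies within distance $1$ of $K$, and $\|(f',L')\|\le C(1+\|(f,L)\|)$.*

No control of $F$ near $S$ is assumed.

*Proof.* Replacing $U$ by $U\setminus S$, we may assume that $K\cap U=K\setminus S$. Put $\epsilon(x)=\min(\frac14,\operatorname{dist}(x,S))$. Choose a continuous $\varrho:U\to(0,\infty)$ such that
$$\varrho\le\epsilon,\qquad B_x:=B(x,\varrho(x))\subset U,\qquad|DF-DF(x)|\le\epsilon(x)\ \text{ on }B_x.\tag{4.3}$$
Locally, every sufficiently small constant works, so $\varrho$ can be obtained from a partition of unity.

*The reparametrization.* On $U$, write $\Lambda=DF$ and $s=s_{r+1}(\Lambda)$. Let $\Pi(x)$ be obtained by applying the function
$$\tau\mapsto\min\big(1,\ (\tau-s(x))_+/\epsilon(x)\big)$$
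to the symmetric matrix $(\Lambda(x)^T\Lambda(x))^{1/2}$. Then $\Pi$ is continuous, and
$$\operatorname{rank}\Pi\le r,\qquad|\Pi-I|\le1,\qquad|\Lambda(\Pi-I)|\le s+\epsilon.$$
Apply Lemma 4.1 with
$$M=\Pi-I,\qquad N_x(v)=\max\Big(|v|,\ \frac{|\Lambda(x)v|}{s(x)+\epsilon(x)}\Big),\qquad\omega=\epsilon\varrho,$$
$$A=K\cap U,\qquad B=\{x\in U:\operatorname{dist}(x,K)\ge\omega(x)\}.$$
We obtain $u$ and $Y$. Since $x+u(x)\in B_x$, the map $\tilde F(x)=F(x+u(x))$ is defined and $C^1$ horizontal on $U$. It extends the field on $K\cap U$. On $U\cap\partial Y$ we have $I+du=\Pi$, so $\operatorname{rank}D\tilde F\le r$ there.

The bound on $du$ says that $|du|\le C$ and $|\Lambda\,du|\le C(s+\epsilon)$. Together with (4.3), this gives
$$|D\tilde F-\Lambda|\le\epsilon\,|I+du|+|\Lambda\,du|\le C(s+\epsilon)\quad\text{on }U.\tag{4.4}$$

*The new field.* Put $K'=Y\cup S$. Define $(f',L')$ to be $(\tilde F,D\tilde F)$ on $Y$ and $(f,L)$ on $S$.

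On $Y$ we have $\operatorname{dist}(\cdot,K)<\omega<1$, and $\omega$ tends to $0$ at $\partial U$. So any limit point of $Y$ outside $U$ lies in $K\setminus U=S$. Thus $K'$ is closed. We also have $K\setminus S\subset\operatorname{int}K'$ and $\partial K'\subset S\cup(U\cap\partial Y)$, which gives the rank condition.

Near each point of $Y$ the new field comes from $\tilde F$, so it satisfies (W) there. It remains to check continuity and (W) at points of $S$, and to prove the norm bound.

For $x\in Y$, let $\bar x\in K$ be a nearest point. Then $\bar x\in B_x\subset U$, so $F(\bar x)=f(\bar x)$ and $\Lambda(\bar x)=L_{\bar x}$. On $B_x$ we have $|\Lambda-L_{\bar x}|\le2\epsilon(x)$ and $\epsilon\le2\epsilon(x)$. Hence (4.4) gives
$$|D\tilde F-L_{\bar x}|\le C\big(s_{r+1}(L_{\bar x})+\epsilon(x)\big)\quad\text{on }B_x.\tag{4.5}$$
Integrating $|DF|$ along the segment from $\bar x$ to $x+u(x)$ gives the second of the estimates
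$$|x-\bar x|\le\epsilon(x)\varrho(x),\qquad d(f'(x),f(\bar x))\le2(|L_{\bar x}|+1)\,\epsilon(x)\varrho(x).\tag{4.6}$$
For $x\in S$, put $\bar x=x$ and $\varrho(x)=0$, so that (4.6) still holds.

Fix $c\in S$. Since $s_{r+1}(L_c)=0$, estimates (4.5) and (4.6) show that $f'$ and $L'$ are continuous at $c$. To verify (2.4), let $x\ne y$ tend to $c$ in $K'$. There are two cases.

*Case 1: $|x-y|<\max(\varrho(x),\varrho(y))$.* The segment $[x,y]$ lies in $B_x$ or in $B_y$. By (4.5), $D\tilde F$ tends uniformly to $L_c$ on this segment. So (2.3) gives (2.4).

*Case 2: $|x-y|\ge\max(\varrho(x),\varrho(y))$.* By (4.6), both $|x-\bar x|$ and $|y-\bar y|$ are $o(|x-y|)$. Write
$$f'(x)^{-1}f'(y)=\big[f'(x)^{-1}f(\bar x)\big]\,\big[f(\bar x)^{-1}f(\bar y)\big]\,\big[f(\bar y)^{-1}f'(y)\big]$$
and apply $\delta_{1/|x-y|}$. The outer factors tend to the identity by (4.6). So (2.4) for $f'$ follows from (2.4) for $f$.

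Finally, (4.5) bounds $|L'|$ by $C(1+\|(f,L)\|)$. The same two cases, applied to arbitrary $x,y\in K'$, give the same bound for $\operatorname{Lip}f'$. ∎

## 5. Proofs of Theorem 1 and Corollary 3

Necessity in Theorem 1 was proved in §2. For sufficiency we may assume that $K$ is compact, again by §2. Let $k\le n$. We prove the following statement by induction on $r=0,\dots,k$.

> $(\mathrm E_r)$ Every Whitney field on a compact set $K\subset\mathbb R^k$ with $\operatorname{rank}L\le r$ on $\partial K$ has an extension to $\mathbb R^k$.

The statement $(\mathrm E_k)$ is the desired result. To prove $(\mathrm E_0)$, apply Proposition 3.5 with $l=k$ to the field on $\partial K$, and then apply Lemma 2.1.

Let $r\ge1$, assume $(\mathrm E_{r-1})$, and let $(f,L)$ and $K$ be as in $(\mathrm E_r)$. Put $l=k-r$ and
$$S=\{a\in\partial K:\operatorname{rank}L_a\le r-1\}.$$
This set is closed. By an *enlargement* we mean a Whitney field on a compact set $K^*\supset K$ that restricts to $(f,L)$ and has rank at most $r$ on $\partial K^*$. We denote it by $(f,L)$ as well.

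**Claim.** *Each $c\in\partial K\setminus S$ has a compact neighborhood $Q$ in $K$ with the following property. Every enlargement $K^*$ is the restriction of an enlargement whose interior contains $Q$.*

*Proof of the claim.* The image of $L_c$ is a real $r$-plane on which $\sigma$ vanishes. A real orthonormal basis of this plane is therefore Hermitian orthonormal. Unitary maps of $\mathbb C^n$ induce isometric automorphisms of $\mathbb H^n$. So we may assume that the plane is the real span of $e_{l+1},\dots,e_k$. Choose a linear map $\pi:\mathbb R^k\to\mathbb R^l$ that is injective on $\ker L_c$.

Given an enlargement $K^*$, the classical Whitney theorem [W1] provides $\tilde z\in C^1(\mathbb R^k,\mathbb C^n)$ with $\tilde z=z$ and $d\tilde z=L$ on $K^*$. Put
$$\Psi=(\pi,\operatorname{Re}\tilde z_{l+1},\dots,\operatorname{Re}\tilde z_k):\mathbb R^k\to\mathbb R^k.$$
The matrix $d\Psi(c)$ is invertible. Choose a compact neighborhood $Q$ of $c$ in $K$ on which $\Psi$ is injective and $d\Psi$ is invertible. The restrictions of $\Psi$ and $d\Psi$ to $K$ do not depend on $K^*$ or $\tilde z$. Hence one choice of $Q$ works for all enlargements.

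Now fix $K^*$ and $\tilde z$. By the inverse function theorem and compactness, $\Psi$ is a diffeomorphism on a neighborhood of $Q$. Let $U\supset Q$ be open with compact closure in that neighborhood.

At $a\in\partial K^*\cap\overline U$, the last $r$ rows of $d\Psi(a)$ are independent and factor through $L_a$. Since $\operatorname{rank}L_a\le r$, their common kernel is exactly $\ker L_a$. It follows that, in the coordinates $\Psi$, the field on $\partial K^*\cap\overline U$ satisfies (3.6).

Extend this field by Proposition 3.5 and return to the original coordinates. Lemma 2.1 then gives an extension to $U\cup\operatorname{int}K^*$ of the field on $K^*\setminus S^*$, where $S^*=\partial K^*\setminus U$. Apply Proposition 4.2 to $K^*$, $S^*$ and $r$. The result is an enlargement whose interior contains $K^*\setminus S^*\supset Q$. This proves the claim.

Cover $\partial K\setminus S$ by countably many such sets $Q_1,Q_2,\dots$. The claim gives enlargements $K=K_0\subset K_1\subset\cdots$, with compatible fields, such that $Q_j\subset\operatorname{int}K_j$. By Lemma 2.1, these fields define a $C^1$ horizontal map on the open set
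$$\bigcup_{j\ge0}\operatorname{int}K_j\ \supset\ K\setminus S.$$

We may therefore apply Proposition 4.2 to $K$, $S$ and $r-1$. It gives a Whitney field on a compact set $K'\supset K$ that restricts to $(f,L)$ and has rank at most $r-1$ on $\partial K'$. By $(\mathrm E_{r-1})$, this field extends to $\mathbb R^k$. This proves $(\mathrm E_r)$.

**The Lipschitz bound.** Let $K$ be closed. We may assume that $\|(f,L)\|=1$. We now know that an extension exists, so Proposition 4.2 applies with $S=\emptyset$ and $r=0$. It gives a Whitney field $(f',L')$ of norm at most $C$ on $K'\supset K$, with $L'=0$ on $\partial K'$. Extend from $\partial K'$ by Proposition 3.5 with $l=k$, and glue by Lemma 2.1. The resulting extension satisfies $|DF|\le C$ everywhere, so $\operatorname{Lip}F\le C$.

**Failure for $k>n$.** This is the known sphere obstruction (compare [BF]), which we include for completeness. On the unit sphere $S^n\subset\mathbb R^n\times\mathbb R$, let
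$$f(x,s)=\big((1+\mathrm is)x,\ s/2-s^3/6\big).$$
This map is horizontal, since $\sigma(z,dz)=|x|^2ds=(1-s^2)\,ds$. Compose it with a smooth retraction onto $S^n$ of a neighborhood of $S^n$ in $\mathbb R^k$. The first jet of the composition is a Whitney field on $S^n$.

Let $\zeta=t\,dq_1\wedge\dots\wedge dq_n$, where $q=\operatorname{Re}z$. Then
$$\int_{S^n}f^*\zeta=\pm\frac12\int_{B^{n+1}}(1-s^2)\ne0.$$
By condition 1, a $C^1$ horizontal extension $F$ would have rank at most $n$. Then $F^*d\zeta=0$, which contradicts Stokes' theorem. This completes the proof of Theorem 1. ∎

**Proof of Corollary 3.** In both cases $n\ge k$. By Theorem 2(a), we may assume that $f$ is defined on all of $\mathbb G$. By Pansu's theorem, at almost every $a$ there is an admissible $L_a$ with $|L_a|\le\operatorname{Lip}f$ and
$$\sup_{0<d(a,b)<1/j}\frac{d(f(b),P_a(b))}{d(a,b)}\longrightarrow0\qquad(j\to\infty).$$
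Apply the theorems of Lusin and Egorov on successive annuli. They give a closed set $K$ with $|\mathbb G\setminus K|<\varepsilon$ on which $L$ is continuous and this convergence is locally uniform. Then $(f,L)$ is a Whitney field on $K$. Apply Theorem 1 or Theorem 2(b). ∎

## 6. Proof of Theorem 4

Write $z=q+\mathrm ip$ and $\tau=\frac12q\cdot p-t$. In the coordinates $(q,p,\tau)$, horizontality means
$$d\tau=p\cdot dq.$$
We work in a coordinate plane of $\mathbb R^k$ with coordinates $(x,y)$. All maps that we construct are independent of the other variables. The map $F_0$ has $q_1=x$, and its other components vanish.

Put $s=m+\mu>1$, and for $j\geq 1$ put $\ell_j=2^{-j}$ and $w_j=\ell_j^s$. Let
$$a_j=(w_j,0),\qquad b_j=(w_j,\ell_j),\qquad K=(\{0\}\times[0,1])\cup\{a_j,b_j:j\ge1\}.$$
At $b_j$, prescribe the jet of $F_0$ with the constant $w_j^{s+1}$ added to $\tau$. At all other points of $K$, prescribe the jet of $F_0$.

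**Proof of (b).** Suppose a horizontal map realizes these jets. Put $s'=s$ if it is of class $C^{m,\mu}_{\rm loc}$, and $s'=m$ if it is only of class $C^m$. Taylor's theorem at the points $(0,y)$ gives, for small $x>0$ and $0\le y\le1$,
$$|p|\le Cx^{s'},\qquad|\partial_yq|\le Cx^{s'-1}.$$
Integrating $d\tau=p\cdot dq$ from $a_j$ to $b_j$ gives $w_j^{s+1}\le C\ell_jw_j^{2s'-1}$. Letting $j\to\infty$ forces
$$s(s+2-2s')\ge1.$$
If $s'=s$, the left side is $1-(s-1)^2<1$. If $s'=m\ge2$ and $\mu\le1/3$, it is at most $7/9$. Both cases are contradictions.

**Proof of (a).** Let $K_0\subset K$ have at most $N$ points. Fix $\phi,\psi\in C_c^\infty\big((0,\frac1{2N+2})\big)$ with $\int\psi\phi'=1$. Fix $\chi\in C_c^\infty((1/2,2))$ equal to $1$ near $1$.

For each $j$ with $b_j\in K_0$, the pigeonhole principle gives an interval
$$I_j=\Big(c_j,\ c_j+\frac{\ell_j}{2N+2}\Big)\subset(\ell_j/2,\ell_j)$$
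that contains the $y$-coordinate of no point of $K_0$. Set
$$\phi_j(y)=\phi\Big(\frac{y-c_j}{\ell_j}\Big),\qquad\psi_j(y)=\psi\Big(\frac{y-c_j}{\ell_j}\Big),\qquad H_j(y)=\int_{-\infty}^y\psi_j\phi_j'.$$
Summing over these indices $j$, define $F$ by
$$q_1=x,\qquad q_2=\sum_j\ell_j^s\phi_j(y),\qquad p_2=\sum_jw_j^s\chi(x/w_j)\psi_j(y),$$
$$\tau=\sum_jw_j^{s+1}\chi(x/w_j)H_j(y),\qquad p_1=\partial_x\tau,$$
with all other components zero. The intervals $I_j$ are disjoint and $\ell_j^s=w_j$, so $\partial_y\tau=p_2\,\partial_yq_2$. Hence $F$ is smooth and horizontal.

The functions $q_2$ and $p_2$ vanish near every point of $K_0$. Near $b_j\in K_0$ we have $\tau\equiv w_j^{s+1}$, and near the other points of $K_0$ we have $\tau\equiv0$. So $F$ has the prescribed jets on $K_0$.

Each summand of $q_2$ has derivatives of order $i$ bounded by $C_{N,i}\,\ell_j^{s-i}$. Since $w_j\le\ell_j\le1$, each summand of $p_1$, $p_2$ and $\tau$ has derivatives of order $i$ bounded by $C_{N,i}\,w_j^{s-i}$. Interpolating between the orders $m$ and $m+1$ bounds the $C^{m,\mu}$ norm of every summand by $C_N$. There are at most $N$ summands in each component.

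Finally, $t=\frac12(xp_1+q_2p_2)-\tau$, and $p_1$ is supported in $\{|x|\le2\}$. Thus $\|F-F_0\|_{C^{m,\mu}}\le C_N$. ∎

## References

[A] G. Alberti, *A Lusin type theorem for gradients*, J. Funct. Anal. 100 (1991).

[BF] Z. Balogh, K. Fässler, *Rectifiability and Lipschitz extensions into the Heisenberg group*, Math. Z. 263 (2009).

[BLP] Z. Balogh, U. Lang, P. Pansu, *Lipschitz extensions of maps between Heisenberg groups*, Ann. Inst. Fourier 66 (2016).

[Do] S. Donaldson, *Symplectic submanifolds and almost-complex geometry*, J. Differential Geom. 44 (1996).

[DIZ] M. Drake, A. Israel, S. Zimmerman, *The Whitney extension problem in Carnot groups*, arXiv:2611.10216.

[FSS] B. Franchi, R. Serapioni, F. Serra Cassano, *Rectifiability and perimeter in the Heisenberg group*, Math. Ann. 321 (2001).

[G] M. Gromov, *Carnot–Carathéodory spaces seen from within*, in Sub-Riemannian Geometry, Progr. Math. 144, Birkhäuser, 1996.

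[JS] N. Juillet, M. Sigalotti, *Pliability, or the Whitney extension theorem for curves in Carnot groups*, Anal. PDE 10 (2017).

[LR] E. Le Donne, T. Rajala, *Assouad dimension, Nagata dimension, and uniformly close metric tangents*, Indiana Univ. Math. J. 64 (2015).

[M] V. Magnani, *Towards differential calculus in stratified groups*, J. Aust. Math. Soc. 95 (2013).

[P] P. Pansu, *Métriques de Carnot–Carathéodory et quasiisométries des espaces symétriques de rang un*, Ann. of Math. 129 (1989).

[PSZ1] A. Pinamonti, G. Speight, S. Zimmerman, *A $C^m$ Whitney extension theorem for horizontal curves in the Heisenberg group*, Trans. Amer. Math. Soc. 371 (2019).

[PSZ2] A. Pinamonti, G. Speight, S. Zimmerman, *Higher order Whitney extension and Lusin approximation for horizontal curves in the Heisenberg group*, arXiv:2310.06953.

[Sh] H. Shibahara, *A $C^m$ Whitney extension theorem for horizontal curves in free step 2 Carnot groups*, arXiv:2308.01991.

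[Sp] G. Speight, *Lusin approximation and horizontal curves in Carnot groups*, Rev. Mat. Iberoam. 32 (2016).

[SZ1] G. Speight, S. Zimmerman, *A $C^{m,\omega}$ Whitney extension theorem for horizontal curves in the Heisenberg group*, arXiv:2204.03544.

[SZ2] G. Speight, S. Zimmerman, *A Lipschitz curve in a Carnot group that is purely unrectifiable by smooth horizontal curves*, arXiv:2604.16618.

[VP] S. Vodop'yanov, I. Pupyshev, *Whitney-type theorems on extension of functions on Carnot groups*, Siberian Math. J. 47 (2006).

[WY] S. Wenger, R. Young, *Lipschitz extensions into jet space Carnot groups*, Math. Res. Lett. 17 (2010).

[W1] H. Whitney, *Analytic extensions of differentiable functions defined in closed sets*, Trans. Amer. Math. Soc. 36 (1934).

[W2] H. Whitney, *A function not constant on a connected set of critical points*, Duke Math. J. 1 (1935).

[Z] S. Zimmerman, *The Whitney extension theorem for $C^1$, horizontal curves in the Heisenberg group*, J. Geom. Anal. 28 (2018).
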